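\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\title[Optimal weights in eigenvalue inequalities on $\X$]{The optimal exponential weight in Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities on symmetric spaces of noncompact type}
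\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of Schr\"odinger operators below the continuous spectrum of a Riemannian symmetric space of noncompact type, of dimension $n$ and arbitrary rank. The known Cwikel--Lieb--Rozenblum and Lieb--Thirring bounds in this setting involve powers of the potential $V$. We show that the classical weight $V^{\gamma+n/2}$ can be multiplied by $e^{-c/\sqrt V}$ if and only if $c\le\kappa$, where $\kappa^2$ is the best constant in a Hardy inequality on the Weyl chamber. On real hyperbolic space, $\kappa=(n-1)/2$.

As applications, we obtain a rearrangement invariant criterion for the finiteness of the discrete spectrum, and a logarithmic Poincar\'e--Sobolev inequality for orthonormal families with the best leading constant. We also find the exact exponential order of the largest possible density of Dirichlet eigenvalues near the bottom of the spectrum.
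\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cwikel--Lieb--Rozenblum (CLR) and Lieb--Thirring inequalities bound the negative spectrum of a Schr\"odinger operator in terms of the size of its potential. On $\R^n$ they state that
\begin{equation}\label{eq:classical}
\Tr(-\Delta-V)_-^\gamma\le C\int_{\R^n}V^{\gamma+\frac n2}\,dx,\qquad V\ge0,
\end{equation}
for $\gamma\ge0$ if $n\ge3$, and for $\gamma>0$ if $n=2$. When $\gamma=0$, the left-hand side is the number of negative eigenvalues. We refer to \cite{FLW23} for the history and the applications of these inequalities. By Weyl's law, the function $V^{\gamma+n/2}$ in \eqref{eq:classical} has the right order at every value of $V$.

Now let $\X$ be a Riemannian symmetric space of noncompact type. Its positive Laplacian $-\mathcal L$ has spectrum $[|\rho|^2,\infty)$, so the operator to be perturbed is the shifted Laplacian
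\[
\D=-\mathcal L-|\rho|^2.
\]
Weyl's law still dictates the weight for large $V$. There are no dilations, however, and the weight for small $V$ depends on the geometry at infinity. This leads to the problem considered here: \emph{how fast can a function $\Phi$ vanish at zero if $\Tr(\D-V)_-^\gamma\le\int_\X\Phi(V)\,dx$ for all $V\ge0$?}

On the real hyperbolic space $\mathbb H^n$ with $n\ge3$, Levin and Solomyak \cite{LS97} proved the CLR inequality with $\Phi(v)=Cv^{n/2}$; see also \cite[Sec.~7]{RoS08}. Ilyin, Laptev and Weinmann \cite{ILW23} obtained Lieb--Thirring inequalities on $\mathbb H^n$ with the Euclidean power and explicit constants, together with a P\'olya-type bound. Lieb's method turns heat kernel decay into a weight $\Phi$, and Molchanov and Vainberg \cite{MV08} applied it on many spaces. On $\X$ the kernel of $e^{-t\D}$ decays only like $t^{-\nu/2}$, where $\nu$ is the pseudo-dimension \cite{AJ99}, so this method gives $v^{\nu/2}$ near zero. Higher powers follow on $\mathbb H^n$ from the Poincar\'e--Sobolev inequalities \cite{MS08} and the equivalence theorem of Frank, Lieb and Seiringer \cite{FLS10}. We are not aware of an earlier determination of the true rate, or of a conjectured value for it, even on $\mathbb H^3$.

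We show that the rate is exponential in $v^{-1/2}$, and we find the exact exponent on every $\X$. Unexplained notation is collected in Section~\ref{sec:prelim}.

\subsection{CLR and Lieb--Thirring inequalities on symmetric spaces}
Let $\fa^+$ be the positive Weyl chamber. We define $\kappa>0$ by
\begin{equation}\label{eq:kappa}
\kappa^2=\inf\left\{\int_{\fa^+}|\nabla g|^2\,dh\ :\ g\in C_c^\infty(\fa^+),\ \int_{\fa^+}\frac{|g(h)|^2}{(2\rho(h))^2}\,dh=1\right\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\X$ be a Riemannian symmetric space of noncompact type of dimension $n$. Let $c\ge0$ and $\gamma\ge0$, with $\gamma>0$ if $n=2$. Then there is a constant $C$ such that
\begin{equation}\label{eq:main}
\Tr(\D-V)_-^\gamma\le C\int_\X V^{\gamma+\frac n2}\,e^{-c/\sqrt V}\,dx
\end{equation}
for all measurable $V\ge0$ if and only if $c\le\kappa$.
\end{theorem}

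\begin{remark}
\begin{enumerate}
\item In rank one, the Hardy inequality on the half-line gives $\kappa=|\rho|$. Thus on $\mathbb H^n$, $n\ge3$, the number of eigenvalues of $-\mathcal L-V$ below $(n-1)^2/4$ is at most
\[
C_n\int_{\mathbb H^n}V^{\frac n2}\exp\Big(-\frac{n-1}{2\sqrt V}\Big)\,dx,
\]
and $(n-1)/2$ cannot be increased.
\item The product of the positive indivisible roots is a positive harmonic function on $\fa^+$ that vanishes on the walls. Hence the Hardy constant of $\fa^+$ for the weight $|h|^{-2}$ is $(\nu-2)^2/4$. If $\vartheta<\pi/2$ is the largest angle between $\rho$ and a vector of $\overline{\fa^+}$, it follows that
\[
(\nu-2)|\rho|\cos\vartheta\le\kappa\le(\nu-2)|\rho|.
\]
\item The endpoint $c=\kappa$ is included. Its proof cannot afford to lose any fixed fraction of the kinetic energy.
\end{enumerate}
\end{remark}

On $\mathbb H^n$, the potential $1/(4|x|^2)$, where $|x|$ is the distance to the origin, is the borderline for finiteness of the discrete spectrum. This is due to Akutagawa and Kumura \cite{AK13}; see also the Poincar\'e--Hardy inequality of Berchio, Ganguly and Grillo \cite{BGG17}. The set where this potential exceeds a small number $v$ has volume comparable to $e^{(n-1)/(2\sqrt v)}$. The next result shows that this volume bound alone is sufficient, whatever the shape of the level sets.

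\begin{corollary}\label{cor:finite}
Let $V\ge0$ be bounded, with $|\{V>v\}|\le Ce^{\kappa/\sqrt v}$ for all $v>0$. Then the negative spectrum of $\D-V$ consists of finitely many eigenvalues, counted with multiplicity. This is false if $\kappa$ is replaced by any larger number.
\end{corollary}

\subsection{Kinetic energy and Dirichlet eigenvalues}
The Poincar\'e--Sobolev inequalities control $\|u\|_p$ by $\|\D^{1/2}u\|_2$ for $p$ slightly larger than $2$, and they fail at $p=2$. Theorem~\ref{thm:main} provides a substitute at this endpoint, in the form of an uncertainty principle for orthonormal families.

\begin{corollary}\label{cor:kinetic}
There is $C>1$, depending only on $\X$, with the following property. If $u_1,\dots,u_k\in H^1(\X)$ are orthonormal in $L^2(\X)$ and $\varrho=\sum_i|u_i|^2$, then
\begin{equation}\label{eq:kinetic}
\sum_{i=1}^k\int_\X\big(|\nabla u_i|^2-|\rho|^2|u_i|^2\big)\,dx\ge\kappa^2\int_\X\frac{\varrho}{\log^2(C+C/\varrho)}\,dx.
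\end{equation}
The factor $\kappa^2$ cannot be increased for any value of $C$, even when $k=1$.
\end{corollary}

For an open set $\Omega\subset\X$ of finite volume, let $\cN_\Omega(\varepsilon)$ be the number of Dirichlet eigenvalues of $-\mathcal L$ in $\Omega$ that do not exceed $|\rho|^2+\varepsilon$. The Berezin--Li--Yau method, extended to homogeneous spaces by Strichartz \cite{Str96}, compares this number with the Plancherel measure. It gives $\cN_\Omega(\varepsilon)\lesssim\varepsilon^{\nu/2}|\Omega|$ for small $\varepsilon$. The true order is much smaller.

\begin{theorem}\label{thm:dirichlet}
Let $\mu>0$ be such that $\mu^2$ is the first Dirichlet eigenvalue of the Euclidean simplex $\Gamma=\{h\in\fa^+:2\rho(h)<1\}$. Then
\[
\lim_{\varepsilon\to0^+}\sqrt\varepsilon\,\log\sup_\Omega\frac{\cN_\Omega(\varepsilon)}{|\Omega|}=-\mu.
\]
In rank one $\mu=2\pi|\rho|$, and on $\mathbb H^n$ this equals $(n-1)\pi$.
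\end{theorem}

For $K$-invariant functions, polar coordinates reduce these questions to the Weyl chamber. The difficulty is to find such a reduction for arbitrary functions. We construct an isometry from $L^2(\X)$ into a space of vector-valued functions of $h\in\fa$, where $h$ records the scale on which a function varies along horospheres. Functions of small energy are sent to functions that essentially live in $\fa^+$. The part of a function coming from $\{2\rho(h)>s\}$ is pointwise of size about $e^{-s/2}$, so it accounts for only about $e^{-s}$ states per unit volume. In higher rank the coordinates of $h$ come from operators that do not commute, and we control this with a smoothing estimate.

The article is arranged as follows. Section~\ref{sec:prelim} contains background material. The isometry is constructed in Section~\ref{sec:transform}. Theorem~\ref{thm:main} and Corollary~\ref{cor:finite} are proved in Section~\ref{sec:clr}, and Corollary~\ref{cor:kinetic} and Theorem~\ref{thm:dirichlet} in Section~\ref{sec:appl}.

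\vspace{3mm}
\textbf{Notation.} The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. For a self-adjoint operator $T$, the symbol $\one(T>s)$ denotes its spectral projection for $(s,\infty)$, and similarly for other intervals. Integrands such as those in \eqref{eq:main} and \eqref{eq:kinetic} are zero where $V$ or $\varrho$ vanishes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Riemannian symmetric spaces}
Our reference is \cite{Hel00}. Write $\X=G/K$, where $G$ is connected semisimple with finite center, and let $o=eK$. Fix an Iwasawa decomposition $G=NAK$ with $A=\exp\fa$, and let $l=\dim\fa$. Let $\Sigma^+$ be the set of positive roots, with root spaces $\fg_\alpha$ and multiplicities $m_\alpha$, and let $2\rho=\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$. The pseudo-dimension $\nu$ is $l$ plus twice the number of positive indivisible roots.

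The simple roots $\beta_1,\dots,\beta_l$ form a basis of $\fa^*$, in which $\rho$ has strictly positive coordinates. Hence $\rho(h)\asymp|h|$ on $\fa^+$. We let $H_0\in\fa^+$ be the vector with $\beta_j(H_0)=1$ for all $j$.

In polar coordinates $x=k\exp(h)o$, $h\in\overline{\fa^+}$, the volume is $\delta(h)\,dh\,dk$, where
\begin{equation}\label{eq:polar}
\delta(h)=C_0\,e^{2\rho(h)}\prod_{\alpha\in\Sigma^+}\big(1-e^{-2\alpha(h)}\big)^{m_\alpha}.
\end{equation}
The Plancherel density is $O((1+|\lambda|)^{n-l})$. For a bounded Borel function $m\ge0$, we therefore have
\begin{equation}\label{eq:planch}
\|m(\D)^{1/2}\|_{L^2\to L^\infty}^2\lesssim\int_{\fa^*}m(|\lambda|^2)(1+|\lambda|)^{n-l}\,d\lambda.
\end{equation}
In particular, $e^{-\D}=e^{|\rho|^2}e^{\mathcal L}$ is bounded from $L^2$ to $L^\infty$. It is also bounded on $L^\infty$, and it is a contraction on $L^2$.

\subsection{Horospherical coordinates}
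In the coordinates $x=z\exp(a)o$, with $z\in N$ and $a\in\fa$, the volume is $e^{-2\rho(a)}dz\,da$. The metric is left-invariant on $NA$, and $\fa$ and the spaces $\fg_\alpha$ are mutually orthogonal. Let $(Y_{\alpha,i})_i$ be an orthonormal basis of $\fg_\alpha$, regarded as left-invariant vector fields on $N$. We use the ground state substitution
\[
u(z\exp(a)o)=e^{\rho(a)}f(a)(z).
\]
It is unitary from $L^2(\X)$ onto $L^2(\fa;L^2(N))$, and it turns $\D$ into the distinguished Laplacian of $NA$ (see \cite{CGHM94}). Indeed, an integration by parts in $a$ gives
\begin{equation}\label{eq:energy}
\begin{aligned}
\E(u)&:=\int_\X\big(|\nabla u|^2-|\rho|^2|u|^2\big)\,dx\\
&=\int_\fa\Big(\|\nabla_af(a)\|_2^2+\sum_{\alpha,i}e^{2\alpha(a)}\|Y_{\alpha,i}f(a)\|_2^2\Big)\,da .
\end{aligned}
\end{equation}

The simple root spaces generate the Lie algebra of $N$, and $N$ is stratified by the height of the roots. Let $Q$ be its homogeneous dimension. Let $N_j$ be the stratified subgroup generated by $\exp\fg_{\beta_j}$. On $L^2(N)$ we consider the injective self-adjoint operators
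\[
\Lambda_j=\Big(-\sum_iY_{\beta_j,i}^2\Big)^{1/2},\qquad
\Lambda=\Big(-\sum_{j,i}Y_{\beta_j,i}^2\Big)^{1/2}.
\]
For $b\in\fa$, the operator $U_bg(z)=e^{\rho(b)}g(\exp(b)z\exp(-b))$ is unitary on $L^2(N)$, and
\begin{equation}\label{eq:scaling}
U_b^{-1}\Lambda_jU_b=e^{\beta_j(b)}\Lambda_j.
\end{equation}
We put $\Lambda^{(b)}=U_b^{-1}\Lambda U_b$. The homogeneity of the heat kernel of $\Lambda^2$ gives
\begin{equation}\label{eq:bernstein}
\|\one(\Lambda^{(b)}\le T)\|_{L^2\to L^\infty}\lesssim T^{Q/2}e^{-\rho(b)}.
\end{equation}

\subsection{Two facts from analysis on nilpotent groups}
We use the following known results.
\begin{enumerate}
\item[(F1)] Let $L$ be the positive sub-Laplacian of a stratified group. Let $\eta$ be an even Schwartz function on $\R$ with compactly supported Fourier transform. Then the convolution kernel of $\eta(\sqrt L)$ is smooth, has compact support, and has integral $\eta(0)$. This combines Hulanicki's theorem \cite{Hul84} with finite propagation speed \cite{Mel86}.
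\item[(F2)] Let $P:\R^p\to\R^q$ be a polynomial map whose differential has rank $q$ at some point. Then the image under $P$ of a $C_c^\infty$ density has an integrable density $w$, and $\|w(\cdot+\xi)-w\|_1\lesssim|\xi|^{\epsilon}$ for some $\epsilon>0$. This is due to Ricci and Stein \cite[Sec.~2]{RS88}; see also \cite[Sec.~7]{CNSW99}.
\end{enumerate}

\subsection{Counting negative directions}
For a quadratic form $\mathcal Q$ on $H^1(\X)$, let $\ind\mathcal Q$ be the supremum of the dimensions of subspaces on which $\mathcal Q$ is negative definite. For $\tau\ge0$, let $\cN(V,\tau)$ be the index of
\[
\E(u)+\tau\|u\|_2^2-\int_\X V|u|^2\,dx.
\]
In accordance with the min-max principle, the left-hand side of \eqref{eq:main} means $\cN(V,0)$ if $\gamma=0$, and $\gamma\int_0^\infty\tau^{\gamma-1}\cN(V,\tau)\,d\tau$ if $\gamma>0$. By monotone convergence, it suffices to prove upper bounds for bounded $V$.

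We will use Bessel's inequality in the following form. If $B$ is a bounded linear map from an inner product space to $L^\infty(\X)$, and $u_1,\dots,u_k$ are orthonormal, then
\begin{equation}\label{eq:bessel}
\sum_i|Bu_i(x)|^2\le\|B\|^2\quad\text{for almost every }x.
\end{equation}

Set $L_n(t)=1$ if $n\ge3$, and $L_2(t)=1+\log_+t$. The next lemma handles high frequencies. Its proof is the argument of Rumin \cite{Rum10} and Frank \cite{Fra14}.

\begin{lemma}\label{lem:rumin}
Let $W\ge0$ be bounded, $\tau\ge0$, and $T=\frac13(1+\D)+\tau$. Then
\[
\ind\Big(\|T^{1/2}u\|_2^2-\int_\X W|u|^2\Big)\lesssim\int_{\{W\ge1/12\}}W^{\frac n2}L_n\Big(\frac W{1+\tau}\Big)\,dx.
\]
\end{lemma}

\begin{proof}
Let $m(s)=\|T^{-1/2}\one(T\le s)\|^2_{L^2\to L^\infty}$. This function is nondecreasing and vanishes for $s<1/3$. By \eqref{eq:planch}, $m(s)\lesssim s^{n/2-1}L_n(s/(1+\tau))$.

In a negative subspace of dimension $k$, choose a basis $u_i$ such that the $T^{1/2}u_i$ are orthonormal. Put $\varrho=\sum|u_i|^2$, so that $k\le\int W\varrho$. By \eqref{eq:bessel}, $\sum_i|\one(T>s)u_i|^2\ge\varrho/2-m(s)$. Keeping only $s<4W(x)$ in the integral below, we get
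\[
k=\int_\X\int_0^\infty\sum_i|\one(T>s)u_i(x)|^2\,ds\,dx\ge2k-\int_\X4W\,m(4W)\,dx.\qedhere
\]
\end{proof}

\section{A transform to the Weyl chamber}\label{sec:transform}

Fix a real even Schwartz function $\varphi$ with compactly supported Fourier transform and $\varphi(0)=1$. Let $\psi(s)=c_\psi s^2\varphi(s)$. For $a,b\in\fa$, define
\[
\varphi_{j,a}=\varphi(e^{\beta_j(a)}\Lambda_j),\qquad
\Psi_b=\psi(e^{\beta_l(b)}\Lambda_l)\cdots\psi(e^{\beta_1(b)}\Lambda_1).
\]
The integral $\int_\R\psi(e^ts)^2dt$ does not depend on $s>0$. Integrating successively in $\beta_l(b),\dots,\beta_1(b)$, we see that $c_\psi>0$ can be chosen so that
\begin{equation}\label{eq:resolution}
\int_\fa\Psi_b^*\Psi_b\,db=I
\end{equation}
in the weak sense. By (F1), each factor of $\Psi_b$ is a convolution along $N_j$ with a $C_c^\infty$ density whose $L^1$ norm does not depend on $b$. In particular, the operators $\Psi_b^*$ are uniformly bounded on $L^\infty(N)$.

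\subsection{Almost commutation}
Products of noncommuting Littlewood--Paley operators, and the use of high powers of $TT^*$ to estimate them, are familiar from the theory of singular Radon transforms \cite{CNSW99,Stre14}. In our setting \eqref{eq:scaling} rescales the $\Lambda_j$ independently, so only one scale has to be considered.

\begin{lemma}\label{lem:smoothing}
There is $\theta_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item $\|\one(\Lambda^{(b)}>T)\Psi_b\|\lesssim T^{-\theta_0}$ for all $b\in\fa$ and $T\ge1$.
\item $\|\Lambda_i^{\zeta}\eta(t\Lambda_j)\Lambda_i^{-\zeta}\|\lesssim1$ for all $i,j$, $t>0$, $\zeta\in[-\theta_0,\theta_0]$ and $\eta\in\{\varphi,\psi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset\{1,\dots,l\}$, and let $N_I$ be the group generated by the $N_j$ with $j\in I$. Let $S$ be a product, in any order, of operators $\eta_j(\Lambda_j)$, $j\in I$, with $\eta_j$ as in (F1). Write $\pi(z)$ for right translation by $z$, and $|z|$ for the Euclidean norm of $\log z$. We claim that, for some $\theta'>0$,
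\begin{equation}\label{eq:holder}
\|(\pi(z)-1)S\|\lesssim|z|^{\theta'},\qquad z\in N_I.
\end{equation}

The operator $(SS^*)^k$ is convolution with the image of a $C_c^\infty$ density under a multiplication map from a product of the groups $N_j$ to $N_I$. This map is polynomial in exponential coordinates. Its ranges exhaust $N_I$ as $k\to\infty$, so for some $k$ it has full rank at some point, by Sard's theorem. By (F2), $(SS^*)^k=\int_{N_I}w(z')\pi(z')\,dz'$, where $w$ is compactly supported and $L^1$-H\"older of some order $\epsilon\le1$.

A mollification $w_r$ of $w$ at scale $r\le1$ satisfies $\|w-w_r\|_1\lesssim r^\epsilon$ and $\|\nabla w_r\|_1\lesssim r^{\epsilon-1}$. Taking $r=|z|$, we obtain $\|w(z^{-1}\cdot)-w\|_1\lesssim|z|^\epsilon$, a bound which is trivial for $|z|>1$. With $B=\pi(z)-1$, this gives $\|B(SS^*)^k\|\lesssim|z|^\epsilon$. H\"older's inequality for spectral measures yields
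\[
\|S^*B^*g\|_2^2\le\big\langle(SS^*)^kB^*g,B^*g\big\rangle^{1/k}\,\|B^*g\|_2^{2-2/k},
\]
and \eqref{eq:holder} follows with $\theta'=\epsilon/2k$.

For (1), we may assume $b=0$ by \eqref{eq:scaling}. The kernel of $\varphi(\Lambda/T)$ has integral one and bounded $L^1$ norm, and is supported where $|z|\lesssim1/T$. Thus \eqref{eq:holder} with $S=\Psi_0$ gives $\|(1-\varphi(\Lambda/T))\Psi_0\|\lesssim T^{-\theta'}$. Since $|1-\varphi(s)|\ge1/2$ for large $s$, this proves (1).

Statement (2) is trivial if $i=j$. Otherwise, take $S=\eta(\Lambda_j)\varphi(s_0\Lambda_i)$, where $\varphi\ge1/2$ on $[0,s_0]$. The same argument, with $\varphi(\Lambda_i/T)$ in place of $\varphi(\Lambda/T)$, shows that
\[
\|\one(\Lambda_i>Ts)\,\eta(t\Lambda_j)\,\one(\Lambda_i\le s)\|\lesssim T^{-\theta'}
\]
for $s=t=1$. Since $\beta_i$ and $\beta_j$ are linearly independent, \eqref{eq:scaling} extends this to all $s,t>0$. Let $P_k=\one(2^k<\Lambda_i\le2^{k+1})$. Taking adjoints when necessary, we get $\|P_k\eta(t\Lambda_j)P_{k'}\|\lesssim2^{-\theta'|k-k'|}$. Schur's test now proves (2) for any $\theta_0<\theta'$.
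\end{proof}

\begin{lemma}\label{lem:kernel}
There is $\theta>0$ such that, for $a,b,b'\in\fa$ and $T\ge1$,
\begin{align}
\|\Psi_b\,\varphi_{j,a}\,\Psi_{b'}^*\|&\lesssim e^{\theta\beta_j(b-a)}e^{-\theta|b-b'|}\quad\text{if }\beta_j(b-a)\le0,\label{eq:k1}\\
\|\one(\Lambda^{(b)}>T)\Psi_b\Psi_{b'}^*\|&\lesssim T^{-\theta}e^{-\theta|b-b'|}.\label{eq:k2}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta=\pm\theta_0$. In $\Psi_b\Lambda_i^\zeta$, use Lemma~\ref{lem:smoothing}(2) to move $\Lambda_i^\zeta$ to the left until it meets $\psi(e^{\beta_i(b)}\Lambda_i)$. This gives $\|\Psi_b\Lambda_i^\zeta\|\lesssim e^{-\zeta\beta_i(b)}$. Hence, for $E=I$ or $E=\varphi_{j,a}$,
\[
\|\Psi_bE\Psi_{b'}^*\|=\big\|(\Psi_b\Lambda_i^\zeta)(\Lambda_i^{-\zeta}E\Lambda_i^\zeta)(\Psi_{b'}\Lambda_i^{-\zeta})^*\big\|\lesssim e^{-\zeta\beta_i(b-b')}.
\]
A suitable choice of $i$ and of the sign of $\zeta$ gives exponential decay in $|b-b'|$. We also have
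\[
\|\Psi_b\varphi_{j,a}\|\le\|\Psi_b\Lambda_j^{-\theta_0}\|\,\|\Lambda_j^{\theta_0}\varphi_{j,a}\|\lesssim e^{\theta_0\beta_j(b-a)}.
\]
Taking the geometric mean of the first bound with this one, or with Lemma~\ref{lem:smoothing}(1), proves the lemma.
\end{proof}

\subsection{The transform and its properties}
Let $\cK=L^2(\fa;L^2(N))$, whose variable will be called $b$. For $u\in L^2(\X)$, with $f$ as in \eqref{eq:energy}, define $F=Ju\in L^2(\fa;\cK)$ by
\[
F(h,b)=\Psi_bf(b-h).
\]
We write $|F(h)|$ for the norm in $\cK$, and $\|F\|$ for the norm in $L^2(\fa;\cK)$. By \eqref{eq:resolution}, $J$ is an isometry and
\begin{equation}\label{eq:reproduce}
f(a)=\int_\fa\Psi_{a+h}^*F(h,a+h)\,dh.
\end{equation}
The same formula defines $J^*$ on all of $L^2(\fa;\cK)$. Since $\Psi_b$ does not depend on $h$, we also have, for $u\in H^1(\X)$,
\begin{equation}\label{eq:gradient}
\int_\fa|\nabla F(h)|^2\,dh=\int_\fa\|\nabla_af(a)\|_2^2\,da.
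\end{equation}

Let $R\ge1$ be a large parameter. \emph{In the rest of this section, all implicit constants are independent of $R$.} Put
\[
\jb h=(R^2+|h|^2)^{1/2},\qquad\sigma(h)=2\rho(h+RH_0),
\]
and define an exterior region by
\[
U=\Big\{h\in\fa:\ \min_j\beta_j(h)<-\jb h^{1/2}\Big\}.
\]
To compare its complement $U^c$ with the chamber, we use
\begin{align*}
\chi(h)&=\min\Big\{1,\big(2+\jb h^{-1/2}\min_j\beta_j(h)\big)_+\Big\},\\
\Theta(h)&=h+\big(R+2\jb h^{1/2}\big)H_0.
\end{align*}
We have $\chi=1$ on $U^c$ and $|\nabla\chi|\lesssim\jb h^{-1/2}\one_U$. Moreover $d\Theta=I+O(\jb h^{-1/2})$, so $\Theta$ is a diffeomorphism of $\fa$ for large $R$. If $h\in\supp\chi$ and $y=\Theta(h)$, then $\beta_j(y)\ge R$ for every $j$. It follows that
\begin{equation}\label{eq:geometry}
|y|\asymp\jb h\asymp\sigma(h),\qquad 2\rho(y)=\sigma(h)\big(1+O(\jb h^{-1/2})\big).
\end{equation}

For real $g\in H^1(\fa)$, put $g^\sharp=(\chi g)\circ\Theta^{-1}\in H_0^1(\fa^+)$. The inequality $(p+q)^2\le(1+r)p^2+(1+r^{-1})q^2$, with $r=\jb h^{-1/2}$, gives
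\begin{equation}\label{eq:sharp}
|\nabla g^\sharp(\Theta(h))|^2\le\big(1+C\jb h^{-1/2}\big)|\nabla g(h)|^2+CR^{-1/2}\one_U(h)\,g(h)^2.
\end{equation}

The first property of $J$ is that mass in $U$ costs energy.

\begin{proposition}\label{prop:wall}
There is $c_0\in(0,1)$, independent of $R$, such that for $u\in H^1(\X)$ and $F=Ju$,
\[
\E(u)\ge\int_\fa|\nabla F|^2\,dh+c_0\int_U|F|^2\,dh-C\int_\fa\jb h^{-4}|F|^2\,dh.
\]
\end{proposition}

\begin{proof}
Fix $j$, and let $U_j=\{\beta_j(h)<-\jb h^{1/2}\}$. By \eqref{eq:reproduce},
\begin{multline*}
F(h,a+h)=\Psi_{a+h}(1-\varphi_{j,a})f(a)\\
+\int_\fa\Psi_{a+h}\varphi_{j,a}\Psi_{a+h'}^*F(h',a+h')\,dh'.
\end{multline*}
By \eqref{eq:resolution} and the bound $|1-\varphi(s)|\lesssim|s|$, the square of the $L^2(dh\,da\,dz)$ norm of the first term is at most $C\int e^{2\beta_j(a)}\|\Lambda_jf(a)\|_2^2\,da$.

For $h\in U_j$, estimate \eqref{eq:k1} bounds the operator in the second term by
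\begin{equation}\label{eq:young}
C\jb h^{-2}e^{-\theta|h-h'|}\lesssim e^{-\theta|h-h'|/2}\jb{h'}^{-2}.
\end{equation}
Here we used $\jb{h'}\le\jb h(1+|h-h'|)$. We apply Young's inequality in $h$ for fixed $a$, and then integrate in $a$. This gives
\[
\int_{U_j}|F|^2\,dh\lesssim\int_\fa e^{2\beta_j(a)}\|\Lambda_jf(a)\|_2^2\,da+\int_\fa\jb h^{-4}|F|^2\,dh.
\]
It remains to sum over $j$ and use \eqref{eq:energy} and \eqref{eq:gradient}.
\end{proof}

The second property is that the distant part of the chamber contributes a pointwise small function. Define
\begin{align*}
Z_s&=\{h\in U^c:\sigma(h)>s\},\\
\cR(F)&=\int_\fa\big(\jb h^{-1/2}|\nabla F|^2+\jb h^{-5/2}|F|^2\big)\,dh.
\end{align*}

\begin{proposition}\label{prop:far}
There is $M$, depending only on $\X$, with the following property. For large $R$ and every $s\ge1$, there is a linear map $B_s:H^1(\X)\to L^2(\X)\cap L^\infty(\X)$ such that, with $F=Ju$,
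\begin{align}
\|u-B_su\|_2&\le\|\one_{Z_s^c}F\|+C\,\cR(F)^{1/2},\label{eq:near}\\
\|B_su\|_\infty^2&\lesssim s^Me^{2R\rho(H_0)-s}\,\cR(F).\label{eq:far}
\end{align}
\end{proposition}

\begin{proof}
By subdividing the cubes of a unit lattice, partition $\fa$ into cubes $q$, with centers $h_q$ and sides comparable to $\jb{h_q}^{-1}$. Put $T_q=\jb{h_q}^{2/\theta}$. Let $P_q$ be the projection on $\cK$ that acts as $\one(\Lambda^{(b)}\le T_q)$ at each $b$. Let $F_q\in\cK$ be the mean of $F$ over $q$. Define
\[
\widetilde F=\sum_q\one_q\,P_qF_q,\qquad B_su=J^*(\one_{Z_s}\widetilde F).
\]

On $q$ we have $F-\widetilde F=P_q(F-F_q)+(1-P_q)F$. By the Poincar\'e inequality on cubes, the first terms have total squared norm at most $C\int\jb h^{-2}|\nabla F|^2$. For the second terms, insert \eqref{eq:reproduce} into $F(h,a+h)=\Psi_{a+h}f(a)$. By \eqref{eq:k2}, the resulting kernel obeys the bound \eqref{eq:young}. Their total squared norm is therefore at most $C\int\jb h^{-4}|F|^2$. Hence $\|F-\widetilde F\|^2\lesssim\cR(F)$. Since
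\[
u-B_su=J^*\big(\one_{Z_s^c}F+\one_{Z_s}(F-\widetilde F)\big),
\]
this proves \eqref{eq:near}.

Next we use \eqref{eq:bernstein} and the boundedness of $\Psi_b^*$ on $L^\infty(N)$. With sums taken over the cubes that meet $Z_s$, we get
\begin{align*}
|B_su(z\exp(a)o)|&\lesssim e^{\rho(a)}\sum_qT_q^{Q/2}\int_qe^{-\rho(a+h)}\|F_q(a+h)\|_2\,dh\\
&\lesssim\sum_qT_q^{Q/2}e^{-\rho(h_q)}\,|q|^{1/2}|F_q|.
\end{align*}
As $|q|\,|F_q|^2\le\int_q|F|^2$, the Cauchy--Schwarz inequality gives
\[
\|B_su\|_\infty^2\lesssim\cR(F)\sum_qT_q^Q\jb{h_q}^{5/2}e^{-2\rho(h_q)}.
\]
By \eqref{eq:geometry}, at most $Ck^{2l}$ cubes meet $\{h\in U^c:k<\sigma(h)\le k+1\}$. For these cubes, $\jb{h_q}\asymp k$ and $e^{-2\rho(h_q)}\lesssim e^{2R\rho(H_0)-k}$. Summation over $k\ge\lfloor s\rfloor$ proves \eqref{eq:far}.
\end{proof}

\subsection{A Hardy inequality with remainder}
The error terms above are smaller than the Hardy weight by a power of $\jb h$. They can be absorbed because the Hardy inequality on a cone has a logarithmic remainder at infinity.

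\begin{lemma}\label{lem:hardy}
For every $A>0$ there is $r_A$ such that all real $g\in H_0^1(\fa^+)$ supported in $\{|y|>r_A\}$ satisfy
\[
\int_{\fa^+}\big(1-A|y|^{-1/2}\big)|\nabla g|^2\,dy\ge\int_{\fa^+}\Big(\frac{\kappa^2}{(2\rho(y))^2}+A|y|^{-5/2}\Big)g^2\,dy.
\]
\end{lemma}

\begin{proof}
We may assume that $g\in C_c^\infty(\fa^+)$. Write $y=e^t\omega$ with $|\omega|=1$, and $g=e^{-dt}w(t,\omega)$ with $d=(l-2)/2$. If $l=1$, then $\omega$ takes a single value. For a smooth function $p(t)$, integration by parts gives
\[
\int p\,|\nabla g|^2\,dy=\iint\Big(p\,w_t^2+p\,\big(d^2w^2+|\nabla_\omega w|^2\big)+d\,p'w^2\Big)\,dt\,d\omega.
\]
First take $p=1$ and $w=\eta(t/T)w_0(\omega)$, with $\eta\in C_c^\infty(\R)$, and let $T\to\infty$. Then \eqref{eq:kappa} yields
\[
\int\big(d^2w_0^2+|\nabla_\omega w_0|^2\big)\,d\omega\ge\kappa^2\int\frac{w_0^2}{(2\rho(\omega))^2}\,d\omega.
\]
Now take $p=1-Ae^{-t/2}$, which is at least $1/2$ for large $t$. We use the last inequality together with $\int w_t^2\,dt\ge\frac14\int t^{-2}w^2\,dt$. The difference between the two sides of the assertion is then at least
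\[
\iint\Big(\frac1{8t^2}-CAe^{-t/2}\Big)w^2\,dt\,d\omega.
\]
This is nonnegative when $r_A$ is large.
\end{proof}

\begin{proposition}\label{prop:hardy}
For every $A>0$ and all sufficiently large $R$, every $u\in H^1(\X)$ satisfies, with $F=Ju$,
\[
\E(u)\ge\kappa^2\int_{U^c}\frac{|F|^2}{\sigma^2}\,dh+\frac{c_0}2\int_U|F|^2\,dh+A\,\cR(F).
\]
\end{proposition}

\begin{proof}
Let $g=|F|$, so that $|\nabla g|\le|\nabla F|$. The function $g^\sharp$ is supported where $|y|\gtrsim R$. Apply Lemma~\ref{lem:hardy} to it, with a large multiple of $A+1$ in place of $A$, and substitute $y=\Theta(h)$. The Jacobian is $1+O(\jb h^{-1/2})$. By \eqref{eq:geometry} and \eqref{eq:sharp}, we obtain for large $R$
\begin{multline*}
\int_\fa\big(1-A\jb h^{-1/2}\big)|\nabla F|^2\,dh+CR^{-1/2}\int_U|F|^2\,dh\\
\ge\int_{U^c}\Big(\frac{\kappa^2}{\sigma^2}+(A+1)\jb h^{-5/2}\Big)|F|^2\,dh.
\end{multline*}
We insert this into Proposition~\ref{prop:wall}. For large $R$ we have $C\jb h^{-4}\le\jb h^{-5/2}$ and $CR^{-1/2}+(A+1)R^{-5/2}\le c_0/2$, and the assertion follows.
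\end{proof}

\section{CLR and Lieb--Thirring inequalities on symmetric spaces}\label{sec:clr}

\subsection{Necessary conditions}\label{sec:nec}
Let $g\in C_c^\infty(\fa^+)$ be real, with $\int g^2=1$. For $t\ge1$, define a $K$-invariant function of norm one by
\[
u_t(k\exp(h)o)=t^{-l/2}\delta(h)^{-1/2}g(h/t).
\]
By \eqref{eq:polar}, the function $\delta^{-1/2}\Delta_\fa\delta^{1/2}-|\rho|^2$ is exponentially small in $t$ on $t\supp g$. An integration by parts therefore gives
\begin{equation}\label{eq:test}
\lim_{t\to\infty}t^2\,\E(u_t)=\int_{\fa^+}|\nabla g|^2\,dh.
\end{equation}

\begin{proof}[\textbf{Proof of necessity in Theorem \ref{thm:main}}]
Let $c>c'>\kappa$. By \eqref{eq:kappa}, we can choose $g$ so that
\begin{equation}\label{eq:supercritical}
\int|\nabla g|^2\,dh<c'^2\int\frac{g^2}{(2\rho(h))^2}\,dh.
\end{equation}
Let $V_t$ be the $K$-invariant potential equal to $c'^2/(2\rho(h))^2$ for $h\in t\supp g$, and to zero elsewhere. By \eqref{eq:test}, there is $c_1>0$ such that $\E(u_t)-\int V_tu_t^2\le-c_1t^{-2}$ for large $t$. The left-hand side of \eqref{eq:main} is thus at least $(c_1t^{-2})^\gamma$. By \eqref{eq:polar}, its right-hand side is at most
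\[
C\int_{t\supp g}e^{-(c/c'-1)2\rho(h)}\,dh,
\]
which decays exponentially in $t$. Hence \eqref{eq:main} fails.
\end{proof}

\subsection{Sufficient conditions}
Put $\Phi(v)=v^{n/2}e^{-\kappa/\sqrt v}$. We first treat a smoothed potential, which carries the low frequency part of the problem.

\begin{proposition}\label{prop:low}
For every bounded $W\ge0$,
\[
\ind\Big(\E(u)-\int_\X W|e^{-\D}u|^2\,dx\Big)\lesssim\int_\X\Phi(W)\,dx.
\]
\end{proposition}

\begin{proof}
Write $T=e^{-\D}$, $F=Ju$ and $\Omega_v=\{W>v\}$, so that
\[
\int_\X W|Tu|^2\,dx=\int_0^\infty\|\one_{\Omega_v}Tu\|_2^2\,dv.
\]
Let $v_0=c_0/8$ and $s(v)=\kappa v^{-1/2}+v^{-1/4}$.

\textbf{Step I: small values of the potential.} In this step the constants do not depend on $R$. Let $0<v\le v_0$. Since $T$ is a contraction on $L^2$, estimate \eqref{eq:near} gives
\begin{multline}\label{eq:layer}
\|\one_{\Omega_v}Tu\|_2^2\le(1+v^{1/4})\|\one_{Z_{s(v)}^c}F\|^2\\
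+Cv^{-1/4}\Big(\cR(F)+\|\one_{\Omega_v}TB_{s(v)}u\|_2^2\Big).
\end{multline}
The integral over $(0,v_0)$ of the first term on the right equals $\int_\fa p(h)|F|^2\,dh$, where
\[
p(h)=\int_0^{v_0}(1+v^{1/4})\,\one_{Z_{s(v)}^c}(h)\,dv.
\]
On $U$ we have $p\le2v_0=c_0/4$.

For $h\in U^c$, the integrand vanishes unless $v\le v_h$, where $s(v_h)=\sigma(h)$. Here $\sigma\gtrsim R$ is large and $v_h^{-1/4}\le(\sigma/\kappa)^{1/2}$. Hence $\kappa v_h^{-1/2}\ge\sigma-C\sigma^{1/2}$, and \eqref{eq:geometry} gives
\[
p(h)\le v_h+v_h^{5/4}\le\frac{\kappa^2}{\sigma(h)^2}+C\jb h^{-5/2}.
\]
As $v^{-1/4}$ is integrable at zero, integration of \eqref{eq:layer} yields
\begin{multline*}
\int_0^{v_0}\|\one_{\Omega_v}Tu\|_2^2\,dv\le\kappa^2\int_{U^c}\frac{|F|^2}{\sigma^2}+\frac{c_0}4\int_U|F|^2+C_1\cR(F)\\
+C\int_0^{v_0}v^{-1/4}\|\one_{\Omega_v}TB_{s(v)}u\|_2^2\,dv.
\end{multline*}

\textbf{Step II: absorption.} Fix $R$ so large that Proposition~\ref{prop:hardy} holds with $A=C_1+1$, and that $Z_1=U^c$. From now on the constants may depend on this $R$. The expression
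\[
\|u\|_*^2=\frac{c_0}4\int_U|F|^2\,dh+\cR(F)
\]
defines an inner product norm on $H^1(\X)$. By Step I and Proposition~\ref{prop:hardy},
\begin{multline}\label{eq:absorbed}
\E(u)-\int_\X W|Tu|^2\ge\|u\|_*^2-C\int_0^{v_0}v^{-1/4}\|\one_{\Omega_v}TB_{s(v)}u\|_2^2\,dv\\
-\int_{v_0}^\infty\|\one_{\Omega_v}Tu\|_2^2\,dv.
\end{multline}
Recall that $T$ maps both $L^2$ and $L^\infty$ into $L^\infty$. Proposition~\ref{prop:far} therefore gives
\begin{gather*}
\|TB_su\|_\infty^2\lesssim s^Me^{-s}\|u\|_*^2,\\
\|Tu\|_\infty\lesssim\|u-B_1u\|_2+\|B_1u\|_\infty\lesssim\|u\|_*.
\end{gather*}

\textbf{Step III: counting.} Consider a negative subspace of dimension $k$. We sum \eqref{eq:absorbed} over a basis of it that is orthonormal for $\|\cdot\|_*$. By \eqref{eq:bessel},
\[
k\lesssim\int_0^{v_0}v^{-1/4}s(v)^Me^{-s(v)}|\Omega_v|\,dv+\int_{v_0}^\infty|\Omega_v|\,dv.
\]
The factor $e^{-v^{-1/4}}$ in $e^{-s(v)}$ absorbs every power of $v$. Also $\Phi'(v)\ge v^{n/2-1}e^{-\kappa/\sqrt v}$, and $n\ge2$. Both integrands are thus at most $C\Phi'(v)|\Omega_v|$, and we conclude that $k\lesssim\int_\X\Phi(W)\,dx$.
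\end{proof}

\begin{proof}[\textbf{Proof of sufficiency in Theorem \ref{thm:main}}]
It is enough to consider $c=\kappa$ and bounded $V$. We first show that, for all $n\ge2$ and $\tau\ge0$,
\begin{equation}\label{eq:count}
\cN(V,\tau)\lesssim\int_\X\Phi(V)\,L_n\Big(\frac V{1+\tau}\Big)\,dx.
\end{equation}

For $u\in H^1(\X)$, put $u'=e^{-\D}u$ and $u''=(1-e^{-2\D})u$, so that $u=e^{-\D}u'+u''$. Since $3\lambda\ge(1+\lambda)(1-e^{-2\lambda})$ for $\lambda\ge0$, the spectral theorem gives
\[
\E(u)+\tau\|u\|_2^2\ge\E(u')+\tfrac13\big(\E(u'')+\|u''\|_2^2\big)+\tau\|u''\|_2^2.
\]
With $V_1=V(1+\min\{1,\sqrt V\})$ and $V_2=V+\max\{V,\sqrt V\}$, we also have the pointwise bound
\[
V|u|^2\le V_1|e^{-\D}u'|^2+V_2|u''|^2.
\]
Thus the form defining $\cN(V,\tau)$ is at least $\mathcal Q_1(u')+\mathcal Q_2(u'')$. Here $\mathcal Q_1$ is the form of Proposition~\ref{prop:low} with $W=V_1$, and $\mathcal Q_2$ is the form of Lemma~\ref{lem:rumin} with $W=V_2$. As $u'$ and $u''$ depend linearly on $u$,
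\[
\cN(V,\tau)\le\ind\mathcal Q_1+\ind\mathcal Q_2.
\]
Now $V_1\le2V$ and $V_1^{-1/2}\ge V^{-1/2}-1/2$, so $\Phi(V_1)\lesssim\Phi(V)$. On $\{V_2\ge1/12\}$, the function $V$ is bounded below by a positive constant. On this set, therefore, $V_2\lesssim V$ and $V^{n/2}\lesssim\Phi(V)$. This proves \eqref{eq:count}.

For $n\ge3$ and $\tau=0$, estimate \eqref{eq:count} is the case $\gamma=0$ of the theorem. For $\tau>0$ and any $n\ge2$, it gives
\[
\cN(V,\tau)\le\cN\big(V\one_{\{V>\tau/2\}},\tau/2\big)\lesssim\int_{\{V>\tau/2\}}\Phi(V)\Big(1+\log\frac{2V}\tau\Big)\,dx.
\]
If $\gamma>0$, we multiply by $\gamma\tau^{\gamma-1}$ and integrate in $\tau$. The right-hand side becomes a constant multiple of $\int_\X V^\gamma\Phi(V)\,dx$, which completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:finite}}]
Since $V$ is bounded, \eqref{eq:count} and the hypothesis give
\[
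\cN(V,0)\le C_V\int_0^{\|V\|_\infty}\Phi'(v)\,e^{\kappa/\sqrt v}\,dv.
\]
The integrand is $O(v^{(n-3)/2})$ near zero, so the integral is finite.

Conversely, let $c>c'>\kappa$ and $V(k\exp(h)o)=c'^2(1+2\rho(h))^{-2}$. By \eqref{eq:polar}, $|\{V>v\}|\lesssim e^{c/\sqrt v}$. Choose $g$ as in \eqref{eq:supercritical}. By \eqref{eq:test}, $\E(u_t)<\int Vu_t^2$ for all large $t$. Along a sufficiently sparse sequence of $t$, the functions $u_t$ have disjoint supports. Hence $\cN(V,0)=\infty$.
\end{proof}

\section{Kinetic energy and Dirichlet eigenvalues}\label{sec:appl}

We begin with the orthonormal inequality, which follows from the case $\gamma=1$ of Theorem~\ref{thm:main} by duality.

\begin{proof}[\textbf{Proof of Corollary \ref{cor:kinetic}}]
For bounded $V\ge0$, the variational principle and Theorem~\ref{thm:main} give
\[
\sum_i\E(u_i)\ge\int_\X V\varrho\,dx-C\int_\X V^{1+\frac n2}e^{-\kappa/\sqrt V}\,dx.
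\]
Let $B\ge e$, $L=\log(B+B/\varrho)$ and $V=\kappa^2/L^2$. Then $L\ge1$ and $e^{-\kappa/\sqrt V}\le\varrho/B$. For $B$ large enough, depending only on $\X$, we obtain
\[
\sum_i\E(u_i)\ge\kappa^2\int_\X\frac{\varrho}{L^2}\Big(1-\frac1{2L}\Big)\,dx\ge\kappa^2\int_\X\frac{\varrho}{(L+1)^2}\,dx.
\]
This is \eqref{eq:kinetic} with $C=eB$.

For optimality, take $\varrho=u_t^2$, with $u_t$ as in Section~\ref{sec:nec}. If $g(h)\ne0$, then at the points $k\exp(th)o$ we have $t^{-1}\log(C+C/\varrho)\to2\rho(h)$. By Fatou's lemma,
\[
\liminf_{t\to\infty}\,t^2\int_\X\frac{\varrho}{\log^2(C+C/\varrho)}\,dx\ge\int_{\fa^+}\frac{g^2}{(2\rho(h))^2}\,dh.
\]
In view of \eqref{eq:test} and \eqref{eq:kappa}, no factor larger than $\kappa^2$ is possible.
\end{proof}

For Dirichlet eigenvalues we use Propositions~\ref{prop:wall} and \ref{prop:far} again. The Hardy inequality is replaced by the eigenvalue problem on the simplex $\Gamma$.

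\begin{proof}[\textbf{Proof of Theorem \ref{thm:dirichlet}}]
\textbf{Lower bound.} Let $c>\mu$. Choose $g\in C_c^\infty(\Gamma)$ with $\int g^2=1$ and $\int|\nabla g|^2<c^2$. Put $t=c/\sqrt\varepsilon$ and $\Omega=K\exp(t\Gamma)o$. By \eqref{eq:test}, $\cN_\Omega(\varepsilon)\ge1$ for small $\varepsilon$. By \eqref{eq:polar}, $|\Omega|\lesssim t^le^t$. The lower limit is therefore at least $-c$.

\textbf{Upper bound.} Let $0<c<\mu$, $s=c/\sqrt\varepsilon$ and $R=s^{3/4}$. Consider $u\in H^1(\X)$ with $\|u\|_2=1$ and $\E(u)\le\varepsilon$, and let $F=Ju$. The terms $o(1)$ below refer to $\varepsilon\to0$ and are uniform in $u$. Since $R^{-4}=o(\varepsilon)$, Proposition~\ref{prop:wall} gives
\begin{equation}\label{eq:small}
\int_\fa|\nabla F|^2\,dh+c_0\int_U|F|^2\,dh\le(1+o(1))\,\varepsilon.
\end{equation}
In particular, $\cR(F)=o(1)$.

We claim that there is $\eta>0$ such that $\|\one_{Z_s^c}F\|\le1-2\eta$ for all such $u$ and all small $\varepsilon$. If not, there are a sequence $\varepsilon\to0$ and corresponding functions $u$ with $\|\one_{Z_s}F\|\to0$. Put
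\[
g_\varepsilon(y)=s^{l/2}\,|F|^\sharp(sy).
\]
By \eqref{eq:sharp} and \eqref{eq:small}, these functions belong to $H_0^1(\fa^+)$ and satisfy
\[
\int g_\varepsilon^2\to1,\qquad\limsup\int|\nabla g_\varepsilon|^2\le c^2.
\]
By \eqref{eq:geometry} and \eqref{eq:small}, the mass of $g_\varepsilon^2$ outside $r\Gamma$ tends to zero for each $r>1$. By Rellich's theorem, a subsequence converges in $L^2$, and weakly in $H^1$, to a function of norm one that vanishes outside $\overline\Gamma$. This function lies in $H_0^1(\Gamma)$ and has Dirichlet integral at most $c^2<\mu^2$. This contradiction proves the claim.

By the claim and \eqref{eq:near}, $\|u-B_su\|_2\le1-\eta$ for small $\varepsilon$. If $u$ also vanishes outside $\Omega$, it follows that $\|\one_\Omega B_su\|_2\ge\eta$.

We apply this on the span of the first $k=\cN_\Omega(\varepsilon)$ Dirichlet eigenfunctions $u_1,\dots,u_k$, chosen orthonormal in $L^2$. On this span we have $\cR(Ju)\le\|u\|_2^2$ for small $\varepsilon$. By \eqref{eq:far} and \eqref{eq:bessel},
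\[
k\eta^2\le\int_\Omega\sum_i|B_su_i|^2\,dx\lesssim|\Omega|\,s^Me^{2R\rho(H_0)-s}=|\Omega|\,e^{-(c+o(1))/\sqrt\varepsilon}.
\]
The upper limit is thus at most $-c$. Letting $c\to\mu$ in both bounds completes the proof.
\end{proof}

\section{Concluding remarks}

We close with three questions that our arguments do not answer.
\begin{enumerate}
\item Theorem~\ref{thm:main} determines the best exponent $c$, but not the best multiplicative constant $C$. Likewise, Theorem~\ref{thm:dirichlet} gives only the leading exponential order of $\sup_\Omega\cN_\Omega(\varepsilon)/|\Omega|$. It would be interesting to find the next term, and the domains that nearly attain the supremum.
\item In higher rank, $\kappa^2$ is the first eigenvalue of a weighted Dirichlet problem on a spherical simplex, as the proof of Lemma~\ref{lem:hardy} shows. We do not know whether it has a closed form for any root system of rank at least two.
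\item Our transform relies on the solvable group $NA$ and its dilations. It is natural to ask what the optimal weight is on the universal cover of a closed manifold of variable negative curvature, where no such group is available.
\end{enumerate}

\end{document}
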